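\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ord}{ord}

\title{On points of odd degree on del Pezzo surfaces of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Let $X$ be a smooth del Pezzo surface of degree $2$ over a field $K$. It is a double cover of the plane, so it has a zero-cycle of degree $1$ exactly when it has a closed point of odd degree. The least such odd degree is called the \emph{Coray number} of $X$. Adapting the method of D.~Coray \cite{Coray}, J.-L.~Colliot-Th\'el\`ene proved that in characteristic $0$ this number is $1$, $3$ or $7$ \cite[\S 4]{CT}. An example of J.~Koll\'ar and M.~Mella shows that $3$ occurs (see \cite{KM} and \cite[Remarque 4.3]{CT}). C.~Voisin asked whether $7$ can be removed from the list \cite[Remark 1.8]{VoisinDP}.

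We show that it cannot. For every field $k_0$, the generic del Pezzo surface of degree $2$ through a generic point of degree $7$, which is defined over a purely transcendental extension of $k_0$, has no closed point of degree $1$, $3$ or $5$ (Theorem~\ref{main}). There is a surface with Coray number $7$ already over the field of rational functions in three variables over $\bbQ$ (Theorem~\ref{small}). We also give a del Pezzo surface of degree $2$ over $\bbQ(s)$ which has a rational point and whose Chow group of zero-cycles is not generated by points of degree at most $5$ (Theorem~\ref{pointed}). Points of degree at most $6$ always suffice for such a surface \cite[Th\'eor\`eme 4.4]{CT}, so this bound is sharp too.

Cubic surfaces behave differently. Coray's list for the least degree prime to $3$ was $1,4,10$. Voisin \cite{VoisinDP} removed $10$, and V.~Alexeev and S.~Schreieder \cite{AS} removed $4$, proving the Cassels--Swinnerton-Dyer conjecture for surfaces. As explained in the introduction of \cite{AS}, it follows that a del Pezzo surface of degree different from $2$ with a zero-cycle of degree $1$ has a rational point. Thus degree $2$ was the only one in which the optimal statement was not known.

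The proof has two steps. On the generic surface, every zero-cycle of odd degree is rationally equivalent to an odd multiple of the given point of degree $7$, up to fibres of the double cover. We then specialize to a double plane branched along four conjugate lines, in such a way that the point of degree $7$ breaks into a rational point and the six nodes. The tangent conics at the nodes have no rational points, and this prevents the nodes from being moved by a rational equivalence. So the limit of any effective cycle of odd degree contains all six of them.

The first step is the usual computation of the Chow groups of a universal hypersurface, recalled for instance in the introduction of \cite{VoisinDP}. Specializing zero-cycles to a singular fibre is familiar from the work on stable rationality \cite{VoisinInv}, \cite{CTP}. The closest earlier lower bounds for Coray numbers, besides \cite{KM}, are those of Voisin \cite{VoisinFano}, who used generic constructions to show that the least odd degree of a point is unbounded on quartic threefolds.

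\section{Zero-cycles on the generic member of a linear system}

\subsection{}\label{notation}
Let $x_0,x_1,x_2,w$ be the coordinates on $\bbP(1,1,1,2)$, and let $U$ be the complement of the vertex $(0,0,0,1)$. The projection $\pi:U\to\bbP^2$ identifies $U$ with the total space of $\calO_{\bbP^2}(2)$. Denote by $\Lambda$ the $21$-dimensional space of forms
\[
q(x_0,x_1,x_2)\,w+f(x_0,x_1,x_2),\qquad \deg q=2,\quad \deg f=4.
\]
The ring of coefficients will be clear from the context. We call a form $G\in w^2+\Lambda$ \emph{monic}. A monic form defines a projective surface $X\subset U$, and $\pi:X\to\bbP^2$ is finite and flat of degree $2$. In any characteristic, the smooth surfaces of this kind are exactly the del Pezzo surfaces of degree $2$ \cite[III.3.5]{Kollar}. We write $h\in\CH_0(X)$ for the pull-back of a rational point of $\bbP^2$. It is an effective class of degree $2$.

\subsection{}\label{fulton}
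Chow groups, also those of singular schemes, are understood as in \cite{Fulton}. We use three of their properties.
\begin{itemize}
\item[(a)] For a closed subset $Y'$ of $Y$, the sequence
\[\CH_i(Y')\to\CH_i(Y)\to\CH_i(Y\setminus Y')\to0\]
is exact \cite[Proposition 1.8]{Fulton}.
\item[(b)] If $V\to Y$ is a Zariski locally trivial fibration with fibre $\bbA^n$, then the pull-back $\CH_i(Y)\to\CH_{i+n}(V)$ is surjective \cite[Proposition 1.9]{Fulton}.
\item[(c)] For a projective scheme over a discrete valuation ring, there is a specialization homomorphism from $\CH_0$ of the generic fibre to $\CH_0$ of the special fibre. It sends a closed point to the cycle of the special fibre of its closure \cite[20.3]{Fulton}. In particular, it sends an effective class to an effective class of the same degree.
\end{itemize}

\subsection{Proposition}\label{generic}
{\it Let $G_0$ be a monic form over a field $k_1$, and let $G_1,\ldots,G_r\in\Lambda$ be defined over $k_1$. Assume that the set of common zeros of $G_0,\ldots,G_r$ in $U$ consists of finitely many closed points $z_1,\ldots,z_n$. Let $X$ be the surface
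\begin{equation}\label{member}
G_0+c_1G_1+\cdots+c_rG_r=0
\end{equation}
over the field of rational functions $K=k_1(c_1,\ldots,c_r)$. Then $\CH_0(X)$ is generated by $h$ and the classes of $(z_1)_K,\ldots,(z_n)_K$.}

\begin{proof}
Let $\calX\subset\bbA^r\times U$ be the $k_1$-scheme given by \eqref{member}. It is finite and flat over $\bbA^r\times\bbP^2$, and $X$ is its generic fibre over $\bbA^r$. The restriction map $\CH_r(\calX)\to\CH_0(X)$ is surjective, as one sees by taking closures.

Let $U'\subset U$ be the open set where $G_1,\ldots,G_r$ do not all vanish, and let $\calX'$ be its preimage in $\calX$. Where $G_i\neq0$, we can solve \eqref{member} for $c_i$. Hence $\calX'\to U'$ is Zariski locally trivial with fibre $\bbA^{r-1}$. By \ref{fulton}(a) and (b), all the pull-back maps
\[
\CH_0(\bbP^2)\to\CH_1(U)\to\CH_1(U')\to\CH_r(\calX')
\]
are surjective. The complement of $\calX'$ in $\calX$ is the union of the $r$-dimensional varieties $\bbA^r\times z_j$. By \ref{fulton}(a) again, $\CH_r(\calX)$ is generated by these varieties and the pull-back of a rational point of $\bbP^2$. Their restrictions to $X$ are the classes $(z_j)_K$ and $h$.
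\end{proof}

\section{A double plane with six nodes}

\subsection{}
We begin with an elementary observation on singular points. For a general study of the relation between moving a singular point and the index of its tangent cone, see \cite{GLL}.

\subsection{Lemma}\label{parity}
{\it Let $S$ be a scheme of finite type over a field, and let $p\in S$ be a closed point with residue field $E$. Assume that the projectivized tangent cone $C$ of $S$ at $p$ is a smooth conic over $E$ with $C(E)=\emptyset$. Then the coefficient of $p$ in a zero-cycle, taken modulo $2$, defines a homomorphism $\CH_0(S)\to\bbZ/2\bbZ$.}

\begin{proof}
All closed points of $C$ have even degree over $E$. Otherwise $C$ would have a divisor of degree $1$, and hence an $E$-point by Riemann--Roch.

Let $\nu:D\to S$ be the normalization of an integral curve in $S$, and let $\phi$ be a nonzero rational function on $D$. The coefficient of $p$ in $\nu_*\operatorname{div}(\phi)$ is
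\[
\sum_{y\in\nu^{-1}(p)}\ord_y(\phi)\,[E_y:E],
\]
where $E_y$ is the residue field of $y$. The ideal of $p$ becomes invertible on $D$, so $\nu$ lifts to the blow-up of $S$ at $p$. The lift maps each $y\in\nu^{-1}(p)$ to the exceptional divisor $C$. Therefore every $[E_y:E]$ is even.
\end{proof}

\subsection{}\label{surface}
Let $M=k(\theta)$ be a separable extension of degree $4$ of a field $k$, whose Galois closure $\Omega$ has group $S_4$. Assume that $\theta$ has trace $0$, and let $\theta_1,\ldots,\theta_4\in\Omega$ be its conjugates. We take for $\bbP^2$ the plane of lines in the space $M^0\subset M$ of elements of trace $0$. Over $\Omega$, the four embeddings of $M$ give linear forms $u_1,\ldots,u_4$ on $M^0$, with the single relation $u_1+u_2+u_3+u_4=0$. Let $S$ be the surface over $k$ with equation
\begin{equation}\label{eqS}
w^2=f_0(u),\qquad f_0(u)=N_{M/k}(u/\theta)=\frac{u_1u_2u_3u_4}{\theta_1\theta_2\theta_3\theta_4}.
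\end{equation}
It has the rational point $o$ given by $u=\theta$, $w=1$. It also contains the six points
\[
p_{ij}:\quad u_i=u_j=w=0,\qquad 1\le i<j\le4.
\]
They are permuted transitively by $S_4$, so they form a closed point $p$ of degree $6$. Its residue field $E$ is the fixed field in $\Omega$ of the group generated by $(12)$ and $(34)$. We put
\[
Z_0=\{o\}\cup\{p\}.
\]
This is an \'etale subscheme of $S$ of degree $7$.

\subsection{}\label{conic}
Let us find the tangent cone of $S$ at $p$. The field $E'=E(\theta_1)$ is a quadratic extension of $E$, whose nontrivial automorphism is induced by $(12)$. The point $p_{12}$ lies over the line spanned by the vector
\[
v=(0,\,0,\,\theta_3-\theta_4,\,\theta_4-\theta_3)\in M^0\otimes_kE.
\]
The map $u\mapsto\xi=u_1/\theta_1$ identifies $(M^0\otimes_kE)/Ev$ with $E'$, and $u_2/\theta_2$ is the conjugate of $\xi$. Expanding \eqref{eqS} at $v$, we see that the projectivized tangent cone is the conic
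\begin{equation}\label{eqC}
C:\quad w^2=\epsilon\,N_{E'/E}(\xi),\qquad \epsilon=-\frac{(\theta_3-\theta_4)^2}{\theta_3\theta_4}\in E^*.
\end{equation}
It is smooth in every characteristic. We call the pair $(k,\theta)$ \emph{admissible} if $\epsilon$ is not a norm from $E'$, that is, if $C(E)=\emptyset$.

\subsection{Lemma}\label{admissible}
{\it There is an admissible pair with $k=\bbQ$. For every field $k_0$, there is an admissible pair with $k$ purely transcendental of transcendence degree $3$ over $k_0$.}

\begin{proof}
Over $\bbQ$, let $\theta$ be a root of the Eisenstein polynomial $x^4-4x+2$. This is a convex function with values $2,-1,10$ at $0,1,2$. So it has two positive roots $\theta_3,\theta_4$ and two complex conjugate roots $\theta_1,\theta_2$. The resolvent cubic $x^3-8x-16$ has no root modulo $5$. Hence the Galois group contains $A_4$, and, since complex conjugation acts as $(12)$, it is $S_4$. We have $E\subset\bbR$. All nonzero norms from $E'$ are positive, while $\epsilon<0$.

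Over $k_0$, let $\theta_1,\theta_2,\theta_3$ be indeterminates, and put $\theta_4=-\theta_1-\theta_2-\theta_3$. The group $S_4$ acts faithfully on $\Omega=k_0(\theta_1,\theta_2,\theta_3)$. Its fixed field $k$ is generated by the elementary symmetric functions of degrees $2,3,4$. Take $\theta=\theta_1$. Then $E=k_0(\sigma,m,m')$, where
\[
\sigma=\theta_1+\theta_2,\qquad m=\theta_1\theta_2,\qquad m'=\theta_3\theta_4
\]
are algebraically independent. Consider the $m'$-adic valuation of $E$. The polynomial $x^2-\sigma x+m$, which defines $E'$, remains irreducible over the residue field $k_0(\sigma,m)$. So all nonzero norms from $E'$ have even valuation. But $\epsilon=-(\sigma^2-4m')/m'$ has valuation $-1$.
\end{proof}

\subsection{Proposition}\label{rho}
{\it Let $(k,\theta)$ be admissible. Let $\calO$ be a discrete valuation ring with fraction field $F$, whose residue field $\kappa$ is a field of rational functions over $k$ in finitely many variables (possibly none). Let $G$ be a monic form over $\calO$ with reduction $w^2-f_0$, and let $X$ be the surface which it defines over $F$. Then there is a homomorphism
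\[
\rho:\CH_0(X)\to\bbZ/2\bbZ
\]
with the following properties.
\begin{itemize}
\item[(i)] It vanishes on all effective cycles of degree at most $5$. In particular, $\rho(h)=0$.
\item[(ii)] If $\calZ$ is a closed subscheme of $\{G=0\}$, finite and flat over $\calO$, with special fibre $p_\kappa$ or $(Z_0)_\kappa$, then $\rho(\calZ_F)=1$.
\end{itemize}}

\begin{proof}
The scheme $p_\kappa$ is a closed point of degree $6$ of $S_\kappa$. Its residue field is purely transcendental over $E$, so the conic \eqref{eqC} has no point over it. Define $\rho$ as the specialization $\CH_0(X)\to\CH_0(S_\kappa)$ followed by the homomorphism of Lemma~\ref{parity}. An effective cycle of degree at most $5$ specializes to an effective cycle of degree at most $5$, in which $p_\kappa$ cannot appear. This proves (i). The cycle $\calZ_F$ specializes to $p_\kappa$ or to $o_\kappa+p_\kappa$, which proves (ii).
\end{proof}

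\subsection{Lemma}\label{quartics}
{\it The projection $\pi$ embeds $Z_0$ in $\bbP^2$. The seven geometric points of $\pi(Z_0)$ impose independent conditions on quartics, and their ideal sheaf is generated by quartics.}

\begin{proof}
We may work over $\Omega$. Since $f_0$ vanishes at the six points $\pi(p_{ij})$ and not at $\pi(o)$, the seven points are distinct. The form $u_3^2u_4^2$ vanishes at all $\pi(p_{ij})$ except $\pi(p_{12})$. Its six permutations, together with $f_0$, show that the conditions are independent.

The four cubics $u_iu_ju_l$ with distinct indices generate the ideal sheaf of the six points. Indeed, away from these points at most one $u_i$ vanishes, and at $\pi(p_{12})$ the cubics $u_1u_3u_4$ and $u_2u_3u_4$ generate the maximal ideal. Multiplying these cubics by the linear forms vanishing at $\pi(o)$, we get generators of the ideal sheaf of all seven points.
\end{proof}

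\subsection{Theorem}\label{pointed}
{\it There is a del Pezzo surface $X$ of degree $2$ over $\bbQ(s)$, with a rational point, such that $\CH_0(X)$ is not generated by closed points of degree at most $5$. It carries a zero-cycle of degree $5$ which is not rationally equivalent to an effective one.}

\begin{proof}
Take the admissible pair over $\bbQ$. By Lemma~\ref{quartics} and Bertini's theorem, there is a smooth quartic curve $g=0$ over $\bbQ$ containing $\pi(Z_0)$. The generic member of the pencil spanned by $f_0$ and $g$ is smooth, so
\[
X:\quad w^2=f_0+sg
\]
is a del Pezzo surface over $\bbQ(s)$. It contains the constant points $o$ and $p$. Apply Proposition~\ref{rho} with $\calO=\bbQ[s]_{(s)}$. We get $\rho(p)=\rho(p-o)=1$, whereas $\rho$ vanishes on effective cycles of degree at most $5$.
\end{proof}

\subsection{Remark}
In characteristic $0$, on a del Pezzo surface of degree $2$ with a rational point, every zero-cycle of degree at least $6$ is rationally equivalent to an effective one (see \cite[Th\'eor\`eme 4.4]{CT}, in the form given in \cite[Theorem 1.10]{VoisinDP}). By Theorem~\ref{pointed}, the number $6$ cannot be lowered.

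\section{Surfaces through a point of degree seven}

\subsection{}\label{T}
Fix a field $k_0$ and an admissible pair $(k,\theta)$ with $k\supset k_0$. The field $k$ is infinite, since it has an $S_4$-extension. So we can choose coordinates $x_0,x_1,x_2$ on $M^0$ such that $x_0$ vanishes at none of the seven geometric points of $Z_0$, and $x_1/x_0$ takes distinct values at them. Let $x,y,w$ be the affine coordinates on the chart $x_0=1$ of $U$.

Consider the affine space $\bbA^{21}$ over $k_0$ of triples $t=(\alpha,\beta,\gamma)$ of polynomials in $x$, where $\alpha$ is monic of degree $7$ and $\beta,\gamma$ have degree at most $6$. It carries the finite flat family of subschemes of $U$
\[
Z_t:\quad \alpha(x)=0,\quad y=\beta(x),\quad w=\gamma(x).
\]
By the choice of coordinates, $Z_0=Z_{t_0}$ for a $k$-point $t_0=(\alpha_0,\beta_0,\gamma_0)$. By Lemma~\ref{quartics}, there are seven quartic monomials $m_1,\ldots,m_7$ in $x_0,x_1,x_2$ whose restrictions to $Z_0$ form a basis of its coordinate ring. Let $T\subset\bbA^{21}$ be the set of all $t$ such that
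\begin{itemize}
\item[(1)] $\alpha$ is separable;
\item[(2)] $m_1,\ldots,m_7$ restrict to a basis of the coordinate ring of $Z_t$;
\item[(3)] the ideal sheaf of $\pi(Z_t)$ is generated by quartics.
\end{itemize}
Conditions (1) and (2) are open. Where (2) holds, the quartics through $\pi(Z_t)$ form a vector bundle of rank $8$, so (3) is open as well, by Nakayama's lemma and the properness of $\bbP^2$. Thus $T$ is open, and $t_0\in T(k)$. The three conditions involve only $\alpha$ and $\beta$.

\subsection{}\label{base}
For $t\in T$, let $\Lambda_t\subset\Lambda$ be the subspace of forms vanishing on $Z_t$. It has dimension $14$ by (2). \emph{Its elements have no common zero in $U$ outside $Z_t$.} Indeed, by (3) every common zero lies over $\pi(Z_t)$. By (2), the space $\Lambda_t$ contains a form $x_0^2w+f$, and this form has only one zero in each fibre of $\pi$ over $\pi(Z_t)$.

\subsection{}\label{B}
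By (2), a monic form vanishing on $Z_t$ is determined by its coefficients $c=(c_1,\ldots,c_{14})$ at the monomials of $\Lambda$ other than $m_1,\ldots,m_7$, and these coefficients are arbitrary. We write this form as
\[
G_{t,c}=G_0+c_1G_1+\cdots+c_{14}G_{14}.
\]
Here $G_0$ is monic and vanishes on $Z_t$, the forms $G_1,\ldots,G_{14}$ are a basis of $\Lambda_t$, and the coefficients of all $G_i$ are regular functions on $T$. So the open subset
\[
B=T\times\bbA^{14}\subset\bbA^{35}
\]
parametrizes double planes together with a subscheme of degree $7$. The pair $(S,Z_0)$ corresponds to a point $b_0=(t_0,c^0)\in B(k)$.

Let $K=k_0(B)$, a purely transcendental extension of $k_0$. Let $X$ be the surface $G_{t,c}=0$ over $K$, and let $Z\subset X$ be the subscheme $Z_t$, where $(t,c)$ is the generic point of $B$.

\subsection{Theorem}\label{main}
{\it The surface $X$ is a smooth del Pezzo surface of degree $2$ over $K$, and $Z$ is a closed point of degree $7$ on it. The surface $X$ has no closed point of degree $1$, $3$ or $5$.}

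\begin{proof}
The generic monic polynomial $\alpha$ is irreducible over $K$, so $Z$ is a closed point of degree $7$. Take any del Pezzo surface of degree $2$ over an algebraic closure of $k_0$. Seven general points on it project to seven general points of $\bbP^2$, so they form a subscheme $Z_t$ with $t\in T$. Hence some member of our projective family over $B$ is smooth, and so is the generic member $X$.

By \ref{base}, Proposition~\ref{generic} applies over $k_1=k_0(T)$, with $Z$ as the only base point. We obtain
\begin{equation}\label{chow}
\CH_0(X)=\bbZ\,[Z]+\bbZ\,h.
\end{equation}

Let $s$ and $a=(a_1,\ldots,a_{35})$ be indeterminates over $k$, and put $\calO=k(a)[s]_{(s)}$ and $F=k(a,s)$. The $\calO$-point $b_0+sa$ of $\bbA^{35}$ lies in $B$, because its reduction $b_0$ does. Its coordinates are algebraically independent over $k_0$, so it defines an embedding $K\subset F$. Pulling back our family to $\calO$, we get a model of $(X_F,Z_F)$ whose special fibre is $(S,Z_0)$, with scalars extended to $k(a)$. Compose the base change $\CH_0(X)\to\CH_0(X_F)$ with the homomorphism of Proposition~\ref{rho}. The result is a homomorphism $\rho:\CH_0(X)\to\bbZ/2\bbZ$ which vanishes on effective cycles of degree at most $5$ and satisfies
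\[
\rho(Z)=1,\qquad\rho(h)=0.
\]
By \eqref{chow}, $\rho$ coincides with the degree modulo $2$. Therefore every effective cycle of degree at most $5$ on $X$ has even degree.
\end{proof}

\subsection{Corollary}
{\it The Coray numbers of del Pezzo surfaces of degree $2$ over fields of characteristic $0$ are exactly $1$, $3$ and $7$.}

\begin{proof}
No other value is possible by \cite[\S 4]{CT}. The value $1$ obviously occurs, $3$ occurs by \cite{KM} and \cite[Remarque 4.3]{CT}, and $7$ occurs by Theorem~\ref{main}.
\end{proof}

\subsection{Remark}
The special fibre $S$ has a rational point, and so does $X$ over the completion of $F$, since by Hensel's lemma $Z$ splits there into points of degrees $1$ and $6$. The degeneration alone therefore does not exclude any degree. It only restricts the classes of points of small degree, and it is \eqref{chow} that turns this restriction into an obstruction.

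\section{An example over $\bbQ(s,a,b)$}

\subsection{}
In characteristic $0$ we can do with far fewer parameters. One suffices to make $Z_0$ irreducible, and the whole linear system through the resulting point can be replaced by a net.

\subsection{Theorem}\label{small}
{\it Let $(k,\theta)$ be an admissible pair with $k$ of characteristic $0$. Then there is a del Pezzo surface of degree $2$ with Coray number $7$ over the field of rational functions $k(s,a,b)$. In particular, such surfaces exist over $\bbQ(s,a,b)$ and over the field of rational functions in six variables over $\bbC$.}

\begin{proof}
We use the notation of \ref{T}--\ref{B} with $k_0=k$. Put $k_1=k(s)$ and
\[
t=(\alpha_0-s,\beta_0,\gamma_0)\in T\bigl(k[s]_{(s)}\bigr).
\]
The polynomial $\alpha_0(x)-s$ is irreducible over $k_1$. So the generic fibre $Z$ of $Z_t$ is a closed point of degree $7$ of $U_{k_1}$. We regard $\Lambda_t$ as a vector space over $k_1$.

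The monic form $H=G_{t,c^0}$ vanishes on $Z$. It has the shape $w^2-f_s$, where $f_s$ reduces to $f_0$ at $s=0$. Since $f_0$ is not a square, neither is $f_s$, and the surface $\Sigma=\{H=0\}$ over $k_1$ is integral. It is smooth along $Z$. Indeed, $\partial H/\partial w$ restricts to $2\gamma_0(x)$ in the field $k_1[x]/(\alpha_0-s)$, and $\gamma_0\neq0$ because $w\ne0$ at $o$.

For general $\lambda\in\Lambda_t$ the surface $H+\lambda=0$ is smooth. Away from $Z$ this follows from \ref{base} and Bertini's theorem. Along $Z$ it is an open condition which holds for $\lambda=0$.

Now consider the incidence scheme
\[
I=\{(\lambda,\mu,z)\in\Lambda_t\times\Lambda_t\times(\Sigma\setminus Z):\ \lambda(z)=\mu(z)=0\}.
\]
By \ref{base}, it is a vector bundle of rank $26$ over $\Sigma\setminus Z$, so it is integral of dimension $28$. Its projection to $\Lambda_t\times\Lambda_t\cong\bbA^{28}$ is dominant. Otherwise a general intersection $H=\lambda=\mu=0$ would be supported on $Z$, although its degree $16\deg h=32$ is not divisible by $7$. Hence the projection is finite and \'etale over a dense open set. The field $k(s)$ is Hilbertian \cite[Chapter 13]{FJ}, so the fibre is the spectrum of a field for a Zariski dense set of $k_1$-points $(\lambda,\mu)$. Choose such a pair for which $H+\lambda=0$ is smooth. Then the scheme $H=\lambda=\mu=0$ is finite, and its cycle is $nZ+Z'$ for an integer $n$ and a single closed point $Z'$. Multiplying $\lambda$ and $\mu$ by a power of $s$, which does not change their span, we may assume that their coefficients are regular and vanish at $s=0$.

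Let $X$ be the surface
\[
H+a\lambda+b\mu=0
\]
over $K=k(s,a,b)$. It is smooth, because one member of the net is, and it contains the closed point $Z_K$ of degree $7$. By Proposition~\ref{generic}, $\CH_0(X)$ is generated by $h$, $Z_K$ and $Z'_K$. The forms $\lambda$ and $\mu$ are sections of $\pi^*\calO_{\bbP^2}(4)$, and intersecting their divisors on $X$ gives
\[
n[Z_K]+[Z'_K]=16h.
\]
Thus $h$ and $Z_K$ already generate $\CH_0(X)$.

Finally, apply Proposition~\ref{rho} to the ring $\calO=k(a,b)[s]_{(s)}$, the form $H+a\lambda+b\mu$ and the subscheme $Z_t$. We get $\rho(Z_K)=1$ and $\rho(h)=0$, so $\rho$ is the degree modulo $2$. As $\rho$ vanishes on effective cycles of degree at most $5$, the surface $X$ has no closed point of degree $1$, $3$ or $5$. The last assertion of the theorem follows from Lemma~\ref{admissible}.
\end{proof}

\subsection{Remark}
We do not know whether the Coray number can be $7$ over a number field. Our argument needs a conic without points over a finite extension of a residue field, and there are no such conics over finite fields.

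\end{document}
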